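\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\rest}{\restriction}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Mouse limits without mice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show under $AD^+$ that every countable elementary substructure of a large enough initial segment of $\HOD$ has a canonical embedding into $\HOD$, which behaves like the map from a mouse to the direct limit of its iterates. These embeddings are close, they satisfy the Dodd--Jensen lemma, and their targets are linearly ordered. The result holds below the supremum of the Suslin cardinals. It needs neither mouse capturing nor a smallness hypothesis.
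\end{abstract}

The \textit{Mouse Set Conjecture} ($MSC$) predicts that in a model of $AD^+$ with no mouse for a superstrong cardinal, each ordinal definable real belongs to an iterable mouse. It is known in the minimal model of $AD_\bR+$``$\Theta$ is regular'' \cite{ATHM} and in the minimal model of the Largest Suslin Axiom \cite{LSA}. Sargsyan and Steel \cite{SS} extended the first of these results from reals to sets of reals.

Much of the interest in capturing comes from what it says about $\HOD$. Where it can be proved, $\HOD$ is a direct limit of countable mice \cite{SW,Steel}. A countable mouse has a distinguished embedding, namely the map to the direct limit of its iterates. This map is minimal, the ultrafilters derived from it belong to the mouse, and the targets line up in the mouse order.

We do not prove $MSC$, and no argument below produces a mouse. We prove that countable hulls of $\HOD$ have embeddings with these properties outright, whatever large cardinals $\HOD$ may contain.

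Throughout we assume $AD^++V=L(\wp(\bR))+$``$\Theta$ is regular''. This implies $DC$, and it holds in every $L(A,\bR)$ satisfying $AD^+$. Let $\delta$ be the supremum of the Suslin cardinals, so that $\delta=\Theta$ under $AD_\bR$. We write $H_\chi$ for $(H_\chi)^{\HOD}$.

The targets of our embeddings come from the following hierarchy. Let $\Gamma_\eta$ be the collection of sets of reals of Wadge rank ${<}\eta$, and call the structures $N_{\eta,\alpha}=L_\alpha(\bR\cup\Gamma_\eta)$ \textit{levels}. If $\gamma$ is the G\"odel code of $(\eta,\alpha,n,\vec\beta)$, put
\[X_\gamma=\{a<\alpha: N_{\eta,\alpha}\models\varphi_n[a,\vec\beta]\}.\]
Code sets by sets of ordinals in one of the usual ways, and let $S(\beta)$ be the collection of sets coded by some $X_\gamma$ with $\gamma<\beta$.

A transitive set is \textit{adequate for $\kappa$} if it has $\bR$ as an element, contains a set of reals of Wadge rank ${>}\kappa$, and satisfies a fixed large finite fragment of $ZF$. By Wadge's lemma, such a set correctly computes $N_{\eta,\alpha}$, $X_\gamma$ and $S(\beta)$ for all indices ${\le}\kappa$. An infinite ordinal $\iota$ is \textit{closed} if for each $\kappa<\iota$ there is $\gamma_0<\iota$ such that every $OD$ subset of $\kappa$ is some $X_\gamma$ with $\gamma<\gamma_0$, and some $N_{\eta,\alpha}$ with $\eta,\alpha<\gamma_0$ is adequate for $\kappa$. A closed $\iota$ is a strong limit cardinal of $\HOD$ with $S(\iota)=H_\iota$. We will see that the closed ordinals form a club in $\delta$.

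For $G\subseteq\lambda^\omega\times\bR$ we write $G_s=\{x:(s,x)\in G\}$. Here is our main result.

\begin{theorem}\label{main}
Suppose $\iota<\delta$ is closed. There are $\lambda<\delta$, a regular cardinal $\chi$ of $\HOD$, a parameter $p\in H_\chi$ and an $OD$ set $G\subseteq\lambda^\omega\times\bR$ as follows. Call $Y$ a \emph{hull} if $Y$ is countable and $p\in Y\prec H_\chi$. Then there is an $OD$ function $Y\mapsto(k_Y,\iota_Y)$ on the hulls with these properties.
\begin{enumerate}
\item \emph{(Limits.)} $\iota_Y\le\iota$, the set $S(\iota_Y)$ is transitive, and $k_Y:Y\cap H_\iota\to S(\iota_Y)$ is a cofinal $\Sigma_0$-elementary embedding. Moreover $S(\beta)\in S(\iota_Y)$ for all $\beta<\iota_Y$.
\item \emph{(Closeness.)} If $z\in Y\cap H_\iota$ and $a\in k_Y(z)$, there is a countably complete ultrafilter $U$ of $\HOD$ on $z$ such that $U\in Y$ and, for all $A\in Y\cap\wp(z)$,
\[A\in U\iff a\in k_Y(A).\]
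\item \emph{(Dodd--Jensen.)} Suppose $\rho:Y\to Y'$ is an elementary map between hulls, $\rho(p)=p$, and $G_{\rho\circ s}=G_s$ for all $s\in(Y\cap\lambda)^\omega$. Then for all $b\in Y\cap\iota$,
\[k_Y(b)\le k_{Y'}(\rho(b))\le\rho(b).\]
\item \emph{(Commutativity.)} Every hull is contained in a hull $Y$ for which $k_Y$ is the identity. For such $Y$ and every hull $Y'\supseteq Y$, the map $k_{Y'}$ is the identity on $Y\cap H_\iota$.
\end{enumerate}
\end{theorem}

A hull need not belong to $\HOD$ or be finitely generated. The set $G$ plays the part of an iteration strategy. By clause 3, $k_Y$ depends only on the isomorphism type of $(Y,p)$ together with the sets $G_s$ for $s\in(Y\cap\lambda)^\omega$.

Following \cite{UA}, a cofinal embedding is \textit{close} if every ultrafilter derived from it belongs to its domain.

\begin{corollary}[Comparison]\label{comparison}
Let $Y_0,Y_1$ be any two hulls, and let $M_i$ be the transitive collapse of $Y_i\cap H_\iota$. There are close $\Sigma_0$-elementary embeddings $k_i:M_i\to S_i$ such that $S_0=S_1$, $S_0\in S_1$ or $S_1\in S_0$. If both $Y_i$ contain a hull $Y$ for which $k_Y$ is the identity, then $k_0$ and $k_1$ agree on the two copies of $Y\cap H_\iota$. If in addition $Y\cap\iota$ is cofinal in $\iota$, then $S_0=S_1=H_\iota$.
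\end{corollary}
\begin{proof}
Let $k_i$ be induced by $k_{Y_i}$, let $S_i=S(\iota_{Y_i})$, and apply clauses 1, 2 and 4.
\end{proof}

The next corollary is not new. It is the part below $\delta$ of Woodin's theorem that $\HOD$ satisfies the Ultrapower Axiom, and it shows how Theorem~\ref{main} is used. For countably complete ultrafilters on $\kappa$, recall that $U<_{\Bbbk}W$ in the Ketonen order if there are countably complete ultrafilters $D_\alpha$ on $\alpha$, defined for $W$-almost all $\alpha$, such that $A\in U\iff\{\alpha:A\cap\alpha\in D_\alpha\}\in W$. Linearity of this order is equivalent to the Ultrapower Axiom \cite{UA}.

\begin{corollary}[Woodin]
In $\HOD$, the Ketonen order on any $\kappa<\delta$ is linear.
\end{corollary}
\begin{proof}
Let $U\ne W$ be given. Fix a closed $\iota>\kappa$ and a hull $Y\ni U,W$ for which $k_Y$ is the identity. Every countably complete ultrafilter of $\HOD$ generates a countably complete filter in $V$ (Woodin; see \cite[Theorem 2.9]{GS}). So we may put $a=\min\bigcap(U\cap Y)$ and $t=\min\bigcap(W\cap Y)$. These ordinals differ by elementarity, say $a<t$.

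Let $Y'=\{F(t):F\in Y\text{ is a function on }\kappa\}$. This is a hull containing $Y$; put $k=k_{Y'}$. For $A\in W\cap Y$ we have $k(t)\in k(A)=A$. Since $k(t)\le t$, it follows that $k(t)=t$. By closeness there is a countably complete ultrafilter $F(t)$ on $t$, with $F\in Y$, such that for $A\in Y\cap\wp(\kappa)$,
\[A\in U\iff a\in k(A\cap t)\iff A\cap t\in F(t)\iff\{\alpha:A\cap\alpha\in F(\alpha)\}\in W.\]
By the elementarity of $Y$, the function $F$ witnesses $U<_\Bbbk W$.
\end{proof}

The closest earlier result is Woodin's weak comparison theorem, as reproved and relativized by Goldberg and Sargsyan \cite[Section 2]{GS}. It gives close embeddings for finitely generated substructures of $\HOD$ when $V$ is constructed from its Suslin, co-Suslin sets. Those embeddings come from genericity iterations and depend on choices. What appears to be new here is the definable choice of an embedding, its minimality, and the extension to arbitrary countable hulls. On the other hand, our theorem concerns initial segments of $\HOD$. It does not answer the question in \cite{GS} whether all of $\HOD$ satisfies weak comparison in every model of $AD^+$.

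We use the Coding Lemma \cite{Mos} and the following facts.
\begin{itemize}
\item[(F1)] (Woodin; see \cite{ST}.) Let $\mathbb M$ be the union of the transitive sets coded by Suslin, co-Suslin sets of reals. Then $\mathbb M\prec_{\Sigma_1}V$, and the ordinals of $\mathbb M$ are those below $\delta$.
\item[(F2)] $\delta$ is regular, and there is no $\delta$-sequence of distinct subsets of a smaller ordinal. For $\delta=\Theta$ this follows from our assumption and the Coding Lemma. Otherwise $\delta$ is the largest Suslin cardinal, which is measurable \cite{Jackson}.
\item[(F3)] If $\lambda$ is below a Suslin cardinal, there is a normal fine measure $\mu$ on $\wp_{\omega_1}(\lambda)$ \cite{HK}. It is unique \cite{Woodin}, hence $OD$.
\item[(F4)] (Kunen; see \cite{Jackson}.) For $\zeta<\Theta$, the measures on the sets $\zeta^n$ have an $OD$ enumeration of length ${<}\Theta$.
\item[(F5)] Every Suslin, co-Suslin set of reals is homogeneously Suslin \cite{MS}, and the cardinals with the strong partition property are cofinal in $\Theta$ \cite{KKMW}.
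\end{itemize}

Several older ideas enter the proof. Lemma~\ref{closure} is Moschovakis's second periodicity argument with ordinal parameters. Lemma~\ref{towers} combines the Martin--Solovay tree with Martin's method of propagating homogeneity by partition measures (see \cite{Jackson}). The use of honest sets and Baire category comes from the generic codes of Kechris and Woodin \cite{KW}. Lemma~\ref{condensation} is similar in spirit to Sargsyan's condensing sets \cite{LSA}.

\section{Ordinal definable trees on sequences of ordinals}

Let $\omega\le\lambda<\Theta$. A set $Z\subseteq\lambda^\omega$ is \textit{$OD$-Suslin} if $Z=p[T]$ for an $OD$ tree $T$ on $\lambda\times\eta$, for some ordinal $\eta$. It is \textit{$OD$-bi-Suslin} if its complement is also $OD$-Suslin. We use the same terms for subsets of $\lambda^\omega\times\bR^n$. Open and closed sets given by $OD$ sets of finite sequences are $OD$-bi-Suslin.

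\begin{lemma}\label{closure}
The $OD$-Suslin sets are closed under finite intersections, under unions along $OD$ sequences of trees, under preimages by continuous maps given by $OD$ functions on finite sequences, and under $\exists^\bR$ and $\forall^\bR$. In each case the new tree is uniformly definable from the given data. Hence the $OD$-bi-Suslin sets are closed under the connectives and under quantifiers over $\omega$ and $\bR$.
\end{lemma}
\begin{proof}
Only $\forall^\bR$ needs an argument. Let $Z=p[T]\subseteq\lambda^\omega\times\bR$ and $B=\{e:\forall x\,(e,x)\in Z\}$. For $(e,x)\in Z$, let $\varphi_m(e,x)$ be the first $m$ values of the leftmost branch of $T_{e,x}$. We compare these lexicographically.

For $u\in\omega^{<\omega}$ and $e,e'\in B$, consider the game in which I and II alternate integers, building $x$ and $x'$ respectively. Player II wins if
\[\varphi_{|u|}(e,u^\frown x)\le\varphi_{|u|}(e',u^\frown x').\]
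Write $e\le_ue'$ if II has a winning strategy. Copying and composing strategies shows that $\le_u$ is reflexive and transitive. There is no sequence with $e_i\not\le_ue_{i+1}$ for all $i$, since linking the winning strategies of I would give an infinite descending sequence of values of $\varphi_{|u|}$. So $\le_u$ is a prewellorder. Let $\psi_u$ be its rank function.

Suppose $e_i\in B$, $e_i\to e$, and $\psi_u(e_i)$ is eventually constant for each $u$. We claim that $e\in B$. Fix $x\in\bR$. Passing to a subsequence, assume $e_{i+1}\le_{x\rest i}e_i$ for all $i$, and fix winning strategies for II. Let $y_i$ be II's reply in the $i$th game when I plays $x(i)^\frown y_{i+1}$. These conditions define all the $y_i$ by a simultaneous recursion. With $x_i=(x\rest i)^\frown y_i$ we get
\[\varphi_i(e_{i+1},x_{i+1})\le\varphi_i(e_i,x_i).\]
So for each $m$, the sequence $\varphi_m(e_i,x_i)$ is nonincreasing for $i\ge m$, and therefore eventually constant. As $(e_i,x_i)\to(e,x)$, the limit values form a branch of $T_{e,x}$. This proves the claim.

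Thus, if $\la u_n\ra$ enumerates $\omega^{<\omega}$, then $B$ is the projection of the tree of all pairs $(e\rest n,\la\psi_{u_j}(e):j<n\ra)$ with $e\in B$.
\end{proof}

A Suslin, co-Suslin set need not be ordinal definable from a real. The next lemma shows that it is nevertheless a section of a set with ordinal definable trees.

\begin{lemma}\label{towers}
If $B\subseteq\bR$ is Suslin and co-Suslin, then there are $\lambda<\Theta$, an $OD$-bi-Suslin set $G\subseteq\lambda^\omega\times\bR$ and $s\in\lambda^\omega$ such that $B=G_s$.
\end{lemma}
\begin{proof}
By (F5), $B$ has a homogeneity system of measures on the sets $\zeta^n$, for some infinite $\zeta<\Theta$. By (F4), identify the measures on these sets with the ordinals below some $\lambda<\Theta$. A \textit{tower} is a sequence $\vec\nu=\la\nu_n\ra$ in which $\nu_n$ is a measure on $\zeta^n$ and $\nu_{n+1}$ projects to $\nu_n$. It is \textit{complete} if for any $A_n\in\nu_n$ there is a \textit{thread}, that is, some $f$ with $f\rest n\in A_n$ for all $n$.

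It suffices to show that the set of complete towers is $OD$-bi-Suslin. For then we regard $s\in\lambda^\omega$ as indexed by $\omega^{<\omega}$, and put $(s,x)\in G$ if $\la s(x\rest n):n<\omega\ra$ is a complete tower.

Let $j_{n,n+1}$ denote the natural map from the ultrapower of the ordinals by $\nu_n$ to the ultrapower by $\nu_{n+1}$. For any $\theta\ge\zeta^+$, a tower is incomplete if and only if there are ordinals $\beta_n<j_{\nu_n}(\theta)$ with
\begin{equation}\label{ms}
\beta_{n+1}<j_{n,n+1}(\beta_n)\quad\text{for all }n.
\end{equation}
Indeed, sets with no thread give a wellfounded tree, and its rank function represents such $\beta_n$. Conversely, functions representing the $\beta_n$ decrease on measure one sets, and these sets have no thread. So the incomplete towers form an $OD$-Suslin set. The sequences that are not towers form an $OD$ open set.

To handle the complete towers, we attach to each tower $\vec\nu$ a dual tower $\vec\nu\,'$. Fix $\theta>\zeta^+$ with the strong partition property. Let $L_n$ be $\zeta^{\le n}$ under the Kleene--Brouwer order. It is a wellorder of length ${<}\zeta^+$. Let $\mathcal F_n$ be the set of increasing functions $F:L_n\to\theta$ of the correct type, that is, everywhere discontinuous and of uniform cofinality $\omega$. The sets $\{F\in\mathcal F_n:\operatorname{ran}(F)\subseteq C\}$, for $C\subseteq\theta$ club, generate a measure on $\mathcal F_n$. Let $\nu_n'$ be its image under
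\[F\mapsto\la[F\rest\zeta^i]_{\nu_i}:i\le n\ra.\]
Apart from a shift of indices, $\vec\nu\,'$ is a tower on a fixed ordinal below $\Theta$, and $\nu'_n$ is an $OD$ function of $\nu_0,\dots,\nu_n$. By the previous paragraph it is enough to prove the following.

\medskip
\textit{Claim.} $\vec\nu$ is complete if and only if $\vec\nu\,'$ is incomplete.
\medskip

Each $F\in\mathcal F_n$ satisfies $F(u^\frown\alpha)<F(u)$. So $\nu_n'$ concentrates on tuples satisfying the inequalities (\ref{ms}). If $\vec\nu\,'$ is complete, a thread through these sets shows that $\vec\nu$ is incomplete.

Conversely, suppose $\vec\nu$ is incomplete. Fix a wellfounded tree $R$ on $\zeta$ with $R\cap\zeta^n\in\nu_n$ for all $n$. Given $B_n\in\nu_n'$, choose one club $C$ such that, for every $n$, each $F\in\mathcal F_n$ with range in $C$ yields a tuple in $B_n$. For $u\in\zeta^{<\omega}$, let $r(u)$ be the order type of $\{v\in R:v<_{KB}u\}$. For $u\in L_n$, let $o_n(u)$ be the rank of $u$ in $L_n$, and put
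\[g_n(u)=\begin{cases}\zeta^+\cdot(r(u)+1)&\text{if }u\in R,\\ \zeta^+\cdot r(u)+1+o_n(u)&\text{if }u\notin R.\end{cases}\]
The function $r$ is nondecreasing, and $r(u)<r(v)$ whenever $u\in R$ and $u<_{KB}v$. Hence $g_n:L_n\to\theta$ is increasing.

Let $F_n(u)$ be the $\omega\cdot(g_n(u)+1)$th element of $C$. Then $F_n\in\mathcal F_n$, and for $u\in R$ the value $F_n(u)$ does not depend on $n$. So $\beta_i=[F_n\rest\zeta^i]_{\nu_i}$ is independent of $n\ge i$, and $\la\beta_i\ra$ is a thread through the $B_n$. Thus $\vec\nu\,'$ is complete.
\end{proof}

The next lemma is the source of condensation. It says that an $OD$-Suslin property which holds of almost all countable sets also holds of every countable set closed under certain functions in $\HOD$.

\begin{lemma}\label{condensation}
Let $\lambda<\delta$, let $\mu$ be as in (F3), and let $Z\subseteq\lambda^\omega$ be $OD$-Suslin. Suppose that for $\mu$-almost all $\sigma$, every surjection $e:\omega\to\sigma$ is in $Z$. Then there is a sequence $\la D_n:n<\omega\ra\in\HOD$ of dense subsets of $\lambda^{<\omega}$ such that $Z$ contains every $e\in\lambda^\omega$ that has an initial segment in each $D_n$.
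\end{lemma}
\begin{proof}
Write $Z=p[T]$ with $T$ ordinal definable. For $e\in Z$, let $\ell(e)$ be the leftmost branch of $T_e$. Say that $q\in\sigma^{<\omega}$ is \textit{$n$-stable for $\sigma$} if $|q|\ge n$ and there is $t$ such that, for comeager many $e\in\sigma^\omega$ extending $q$, we have $e\in Z$ and $\ell(e)\rest n=t$.

For almost all $\sigma$, the set $Z\cap\sigma^\omega$ is comeager in $\sigma^\omega$. Under $AD$ all subsets of $\sigma^\omega$ have the Baire property, and wellordered unions of meager sets are meager. So for these $\sigma$ the $n$-stable sequences are dense in $\sigma^{<\omega}$. Put
\[D_n=\{q\in\lambda^{<\omega}:q\text{ is $n$-stable for $\mu$-almost all }\sigma\}.\]
The sequence $\la D_n\ra$ is $OD$. Given $q\in\lambda^{<\omega}$, let $q_\sigma$ be its least $n$-stable extension for $\sigma$, in a fixed wellorder of $\lambda^{<\omega}$. By fineness, $q_\sigma$ is defined almost everywhere. By normality and countable completeness, it is constant almost everywhere. So $D_n$ is dense.

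Suppose $q_n\in D_n$ is an initial segment of $e$ for each $n$. Choose one $\sigma$ for which every $q_n$ is $n$-stable, with value $t_n$ say. The $q_n$ are pairwise comparable. So for $m\le n$ there is $e'\in Z$ extending both $q_m$ and $q_n$ with $\ell(e')\rest m=t_m$ and $\ell(e')\rest n=t_n$. Hence $t_m\subseteq t_n$ and $(e\rest n,t_n)\in T$. Therefore $e\in Z$.
\end{proof}

\section{The proof}

We first check that the closed ordinals form a club in $\delta$. Let $\kappa<\delta$. Every subset of $\kappa$ is in $\mathbb M$ by the Coding Lemma. If $X\subseteq\kappa$ is $OD$, then it is definable from ordinals over some $L_\alpha(\bR\cup\Gamma)$, where $\Gamma$ is closed under complements and continuous preimages. This is a $\Sigma_1$ statement about $X$ and $\bR$. By (F1) it has a witness in $\mathbb M$, so $X=X_\gamma$ for some $\gamma<\delta$. By (F2) the least such indices are bounded in $\delta$. Likewise (F1) gives a level in $\mathbb M$ that is adequate for $\kappa$. The claim follows from the regularity of $\delta$.

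Fix a closed $\iota<\delta$ for the rest of the paper.

\subsection{Frames}

Let $\mathcal T$ be the structure on $\Theta$ whose relations are $<$, the relation $a\in X_\gamma$, and, for each formula $\varphi$, the relation
\[\{(\eta,\alpha,\vec\beta):\vec\beta\in N_{\eta,\alpha}\text{ and }N_{\eta,\alpha}\models\varphi[\vec\beta]\}.\]
A set that is adequate for $\kappa$ computes $\mathcal T\rest\kappa$ correctly. A \textit{frame} is a set of reals $F$ that codes the following three things.
\begin{enumerate}
\item A prewellorder $\preceq_F$ of $\bR$. We write $|x|_F$ for the rank of $x$, and call the length of $\preceq_F$ the length of $F$.
\item A sequence of relations on $\bR$, one for each relation of $\mathcal T$.
\item A transitive set $N$, presented by a relation on a quotient of $\bR$, which is adequate for the length of $F$, contains the objects in 1 and 2, and satisfies that the relations in 2 are the pullbacks of those of $\mathcal T$ under $x\mapsto|x|_F$.
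\end{enumerate}
Being a frame is a projective property of $F$. By adequacy, the relations in 2 really are the pullbacks. By (F1) there is a Suslin, co-Suslin frame of length $\iota$.

\begin{lemma}\label{ranks}
For frames $F,F'$, the relation $|x'|_{F'}\le|x|_F$ is expressed by a single projective formula in $F,F',x,x'$.
\end{lemma}
\begin{proof}
The formula says that there is a relation $Q$, which is boldface $\Sigma^1_1$ in $\preceq_F$, $\preceq_{F'}$ and their complements, such that $Q(x',x)$ holds and
\[Q(y',y)\wedge z'\prec_{F'}y'\ \Longrightarrow\ \exists z\prec_Fy\ Q(z',z).\]
Using a universal set, the quantifier over $Q$ is a real quantifier. By induction on ranks, $Q(y',y)$ implies $|y'|_{F'}\le|y|_F$.

For the converse, the Coding Lemma gives a set $C$ in this pointclass which consists of pairs $(w,w')$ with $|w|_F=|w'|_{F'}$, and which contains such a pair for each rank common to the two frames. Let $Q(y',y)$ hold if $y'\preceq_{F'}w'$ and $w\preceq_Fy$ for some $(w,w')\in C$. Then $Q$ is exactly the relation $|y'|_{F'}\le|y|_F$, and it is as required.
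\end{proof}

\begin{lemma}\label{trees}
For all sufficiently large $\lambda<\delta$ there are an $OD$-bi-Suslin set $G\subseteq\lambda^\omega\times\bR$ and an $OD$ sequence $\la T_b:b<\iota\ra$ of trees on $\lambda\times\omega\times\lambda$ such that
\begin{enumerate}
\item for some $s^*\in\lambda^\omega$, the set $G_{s^*}$ is a frame of length $\iota$, and
\item $p[T_b]=\{(s,x):G_s\text{ is a frame and }|x|_{G_s}\le b\}$ for all $b<\iota$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may always increase $\lambda$, giving the new sequences $s$ empty sections. We first find the objects with $\lambda<\Theta$. Lemma~\ref{towers} gives $G$ and $s^*$. Let $C_b$ be the set on the right side of clause 2. Then $(s,x)\in C_b$ if and only if $G_s$ is a frame and
\[\forall y\,\Big(y\prec_{G_s}x\ \Longrightarrow\ (s,y)\in\bigcup_{b'<b}C_{b'}\Big).\]
The uniformity in Lemma~\ref{closure} lets us define trees $T_b$ for the $C_b$ by recursion on $b$, and the resulting sequence is $OD$.

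Now thin each $T_b$, and the two trees for $G$ and its complement, to the initial segments of leftmost branches. The ordinals that remain form a surjective image of $\bR$. So after collapsing them, all the trees are on an ordinal below $\Theta$.

The existence of such $\lambda$, trees and $s^*$ is a $\Sigma_1$ statement about $\iota$ and $\bR$. Indeed, ordinal definability is expressed by definability over a level, as above. The remaining assertions are absolute to any transitive model of enough of $ZF$ that contains $\bR$ and a surjection from $\bR$ onto $\lambda$, since such a model contains all of $\lambda^\omega$. By (F1) there are witnesses with $\lambda<\delta$.
\end{proof}

Fix $\lambda$, $G$, $\la T_b\ra$ and $s^*$ as in Lemma~\ref{trees}, and write $|x|_s$ for $|x|_{G_s}$. By (F2) we may take $\lambda\ge\iota$ so large that there is a sequence $\la u_\xi:\xi<\lambda\ra\in\HOD$ listing all the countably complete ultrafilters of $\HOD$ on $\iota$. Let $\mu$ be the normal fine measure on $\wp_{\omega_1}(\lambda)$.

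\subsection{A property of all hulls}

For countable $\tau\subseteq\lambda$, let $T_b\rest\tau$ be the set of nodes of $T_b$ whose first and third coordinates take values in $\tau$. We say that $\tau$ is \textit{good} if there are $s\in\tau^\omega$ and reals $x_b$ for $b\in\tau\cap\iota$ such that $G_s$ is a frame and the map $k(b)=|x_b|_s$ satisfies the following.
\begin{itemize}
\item[(a)] $(s,x_b)\in p[T_b\rest\tau]$.
\item[(b)] If $(s',x')\in p[T_b\rest\tau]$, then $|x'|_{s'}\le k(b)$.
\item[(c)] $k$ preserves each relation of $\mathcal T$ and its negation.
\item[(d)] For all $t\in\tau\cap\iota$ and $\alpha<k(t)$, there is $\xi\in\tau$ such that $t\in u_\xi$ and, for all $\gamma\in\tau\cap\iota$,
\[X_\gamma\in u_\xi\iff\alpha\in X_{k(\gamma)}.\]
\end{itemize}
By (a) and (b),
\begin{equation}\label{max}
k(b)=\max\{|x'|_{s'}:(s',x')\in p[T_b\rest\tau]\}\le b.
\end{equation}
So $k$ is determined by $\tau$, and we denote it by $k_\tau$.

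\begin{lemma}\label{typical}
For $\mu$-almost all $\sigma$, the set $\sigma$ is good and $k_\sigma$ is the identity.
\end{lemma}
\begin{proof}
Almost all $\sigma$ contain the range of $s^*$. We claim that for almost all $\sigma$, every $b\in\sigma\cap\iota$ has a real $x_b$ with $|x_b|_{s^*}=b$ and $(s^*,x_b)\in p[T_b\rest\sigma]$. If not, then by normality a single $b$ is a counterexample almost everywhere. Choose $x$ of rank $b$ and a branch of $T_b$ over $(s^*,x)$. Almost all $\sigma$ contain the range of this branch, a contradiction.

With these witnesses $k$ is the identity, and (a)--(c) hold. Suppose (d) fails almost everywhere. By normality it fails almost everywhere for one fixed $t$. Let $\alpha_\sigma<t$ be the least counterexample for $\sigma$, and put
\[u=\{A\in\wp(\iota)\cap\HOD:\alpha_\sigma\in A\text{ for $\mu$-almost all }\sigma\}.\]
Condition (d) for the identity map does not mention $s^*$, so $u$ is $OD$. It is a countably complete ultrafilter of $\HOD$ containing $t$. Say $u=u_\xi$.

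Almost all $\sigma$ contain $\xi$. Since $\alpha_\sigma$ is a counterexample, for almost all $\sigma$ there is $\gamma\in\sigma\cap\iota$ such that exactly one of $X_\gamma\in u$ and $\alpha_\sigma\in X_\gamma$ holds. By normality one $\gamma$ works almost everywhere. This contradicts the definition of $u$.
\end{proof}

\begin{lemma}\label{definable}
The set $Z=\{e\in\lambda^\omega:\operatorname{ran}(e)\text{ is good}\}$ is $OD$-Suslin.
\end{lemma}
\begin{proof}
Let $\tau=\operatorname{ran}(e)$. Quantifiers over $\tau$ become number quantifiers. Every member of $\tau^\omega$ is $e\circ d$ for some real $d$, so quantifiers over $\tau^\omega$ become real quantifiers. The reals $x_b$ are coded by a single real.

A statement about finitely many values of $e$, such as membership of a node in $T_b$, or $X_\gamma\in u_\xi$, is an $OD$ clopen condition on $e$. The relation $x\in G_{e\circ d}$ is $OD$-bi-Suslin.

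The rank comparison in (b) is projective in the two frames by Lemma~\ref{ranks}. In (c) and (d), the relations of $\mathcal T$ on values of $k$ and on $\alpha$ are read off from the frame $G_s$. The quantifier ``for all $\alpha<k(t)$'' becomes ``for all $y\prec_{G_s}x_t$''. Now apply Lemma~\ref{closure}.
\end{proof}

Let $\la D_n\ra$ be given by Lemma~\ref{condensation} for this $Z$. Put
\[p=\big(\iota,\lambda,\la X_\gamma:\gamma<\iota\ra,\la T_b:b<\iota\ra,\la u_\xi:\xi<\lambda\ra,\la D_n:n<\omega\ra\big).\]
Let $\chi>\lambda$ be regular in $\HOD$ and large enough that $p\in H_\chi$.

\begin{lemma}\label{hulls}
If $Y$ is a hull, then $Y\cap\lambda$ is good.
\end{lemma}
\begin{proof}
By elementarity, each finite sequence from $Y\cap\lambda$ has an extension in $D_n\cap Y$. So there is a surjection $e:\omega\to Y\cap\lambda$ with an initial segment in each $D_n$. Then $e\in Z$.
\end{proof}

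\subsection{The embeddings}

Let $Y$ be a hull. Put $\tau=Y\cap\lambda$, $k=k_\tau$ and $\iota_Y=\sup k[\tau\cap\iota]$. The following transfer principle is a consequence of (c).
\begin{quote}
$(*)$ Let $\vec\gamma\in\tau\cap\iota$. If a statement about $\vec\gamma$ is absolute to sets that are adequate for $\max\vec\gamma$, then it is true of $\vec\gamma$ if and only if it is true of $k(\vec\gamma)$.
\end{quote}
Indeed, since $\iota$ is closed, there are $\eta,\alpha<\iota$ such that $N_{\eta,\alpha}$ is adequate for $\max\vec\gamma$. We can find them in $Y$, because $\mathcal T\rest\iota$ is definable from $p$: its relations are read off from $\la X_\gamma:\gamma<\iota\ra$. Adequacy of a level is first order over that level. So $N_{k(\eta),k(\alpha)}$ is adequate for $k(\max\vec\gamma)$, and it satisfies the same formulas about $k(\vec\gamma)$ as $N_{\eta,\alpha}$ does about $\vec\gamma$.

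Each $z\in Y\cap H_\iota$ is coded by $X_\gamma$ for some $\gamma\in\tau\cap\iota$. Let $k_Y(z)$ be the set coded by $X_{k(\gamma)}$. By $(*)$, the map $k_Y$ is well defined and $\Sigma_0$-elementary, and it agrees with $k$ on the ordinals. Also by $(*)$, for $\gamma\in\tau\cap\iota$,
\[k_Y(X_\gamma)=X_{k(\gamma)},\qquad k_Y(S(\gamma))=S(k(\gamma)),\]
\[k_Y(\la S(\beta):\beta<\gamma\ra)=\la S(\beta):\beta<k(\gamma)\ra.\]
The function $Y\mapsto(k_Y,\iota_Y)$ is $OD$ by (\ref{max}). We now verify the four clauses of Theorem~\ref{main}.

\medskip
\textit{Clause 1.} We have $\iota_Y\le\iota$ by (\ref{max}). The range of $k_Y$ lies in $S(\iota_Y)$, and $S(\iota_Y)$ is the union of the sets $k_Y(S(\gamma))$ for $\gamma\in\tau\cap\iota$. So $k_Y$ is cofinal.

As $\iota$ is closed, for each $\gamma\in\tau\cap\iota$ there is $\gamma'\in\tau\cap\iota$ such that $S(\gamma')$ includes the transitive closure of $S(\gamma)$. By $(*)$ the same holds of $k(\gamma)$ and $k(\gamma')$. So $S(\iota_Y)$ is transitive. Finally, if $\beta<k(\gamma)$, then $S(\beta)$ is a value of the function $k_Y(\la S(\beta'):\beta'<\gamma\ra)$. Hence $S(\beta)\in S(\iota_Y)$.

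\medskip
\textit{Clause 2.} Let $a\in k_Y(z)$. Choose a bijection $f:t\to z$ in $Y$ with $t<\iota$, and put $\alpha=k_Y(f)^{-1}(a)$, so that $\alpha<k(t)$. Let $\xi\in\tau$ be given by (d), and let
\[U=\{A\in\wp(z)\cap\HOD:f^{-1}[A]\in u_\xi\}.\]
This is a countably complete ultrafilter of $\HOD$ on $z$, and $U\in Y$. If $A\in Y\cap\wp(z)$, then $f^{-1}[A]=X_\gamma$ for some $\gamma\in\tau\cap\iota$. Therefore
\[A\in U\iff\alpha\in X_{k(\gamma)}=k_Y(f)^{-1}[k_Y(A)]\iff a\in k_Y(A).\]

\textit{Clause 3.} Let $\tau'=Y'\cap\lambda$, and fix $b\in\tau\cap\iota$. By (\ref{max}) there is $(s,x)\in p[T_b\rest\tau]$ with $|x|_s=k(b)$. Since $\rho$ fixes $p$, it sends a branch witnessing this to a branch witnessing
\[(\rho\circ s,x)\in p[T_{\rho(b)}\rest\tau'].\]
As $G_{\rho\circ s}=G_s$, we have $|x|_{\rho\circ s}=k(b)$. Now (\ref{max}) for $\tau'$ gives $k(b)\le k_{\tau'}(\rho(b))\le\rho(b)$.

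\medskip
\textit{Clause 4.} Let $Y_0$ be a hull, and fix Skolem functions for $H_\chi$. By normality and countable completeness, for almost all $\sigma$ the Skolem hull $Y$ of $Y_0\cup\sigma$ satisfies $Y\cap\lambda=\sigma$. By Lemma~\ref{typical} we may choose such a $\sigma$ for which $k_\sigma$ is the identity. Then $k_Y$ is the identity.

Finally, suppose $k_Y$ is the identity and $Y\subseteq Y'$. Clause 3, applied to the inclusion map, gives $b=k_Y(b)\le k_{Y'}(b)\le b$ for all $b\in Y\cap\iota$. Every member of $Y\cap H_\iota$ is coded by $X_\gamma$ for some $\gamma\in Y\cap\iota$, so $k_{Y'}$ fixes it.

\medskip
This completes the proof of Theorem~\ref{main}.\qed

\end{document}
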